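\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\coo}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathrm{H}}

\begin{document}
\title{The maximal rank problem for primitive multiple lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the postulation of the general primitive multiple line of degree $d$ and type $e\geq1$ in $\PP^3$, in characteristic zero, for all but finitely many pairs $(d,e)$. Apart from the surfaces that contain the $(d-1)$-th infinitesimal neighborhood of its support, such a curve lies on the expected number of surfaces of each degree. The work of Beorchia, Lella and Schlesinger and of Sammartano and Schlesinger on the maximum genus problem gives this for $d\leq 3e+2$. We remove the restriction on the type for all $d$ larger than an absolute constant.
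\end{abstract}
\maketitle

\section{Introduction}

\subsection{Primitive lines and the maximum genus problem}
We work over an algebraically closed field $\Bbbk$ of characteristic zero. Let $L\subset\PP^3$ be a line, and let $L_d$ be the scheme defined by $\II_L^d$. A \emph{primitive $d$-line} is a locally Cohen-Macaulay curve $C$ of degree $d$, supported on $L$, that lies locally on a smooth surface \cite{BF}. Its \emph{type} is the integer $e$ for which $\II_{L,C}/\II_{L,C}^2\cong\coo_L(e)$. For $e\geq0$ these curves form an irreducible family, and
\[
h^0(\coo_C(n))=d(n+1)+e\binom d2\qquad(n\geq0).
\]
Since $C\subset L_d$ and $L_d$ is arithmetically Cohen-Macaulay, the postulation of $C$ is determined by the restriction maps
\[
\rho_n\colon \HH^0(\coo_{L_d}(n))\longrightarrow \HH^0(\coo_C(n)).
\]

Beorchia, Lella and Schlesinger \cite{BLS} used primitive lines to attack the maximum genus problem for locally Cohen-Macaulay space curves. Their main theorem produces primitive lines with good postulation, assuming a conjecture on weighted polynomials that they checked by computer in many cases. Sammartano and Schlesinger \cite{SS} then proved that conjecture in characteristic zero. Together, the two papers give the following.

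\begin{thm}[{\cite[Theorem 1.2]{BLS}, \cite{SS}}]\label{known}
Let $m\geq2$, $d=3m-1$ and $e\geq m-1$. There is a primitive $d$-line of type $e$ for which $\rho_n$ is injective for all $n\leq e+2m-1$.
\end{thm}

Related families of multiple lines of small degree are classified in \cite{Sch}.

\subsection{The maximal rank problem for primitive lines}
Theorem \ref{known} requires $d\leq3e+2$, so for $e=1$ it stops at quintuple lines. By analogy with the Hartshorne--Hirschowitz theorem on general unions of lines \cite{HH}, one expects no such restriction.

\begin{conj}\label{conj}
For the general primitive $d$-line of type $e\geq0$, every $\rho_n$ is injective or surjective.
\end{conj}

Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $d_0$ such that Conjecture \ref{conj} holds for all $d\geq d_0$ and all $e\geq1$. That is, the general primitive $d$-line $C$ of type $e$ satisfies
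\[
h^0(\II_C(n))=h^0(\II_L^d(n))+\max\left\{0,\ h^0(\coo_{L_d}(n))-d(n+1)-e\binom d2\right\}\qquad(n\geq0).
\]
The same holds when $e\geq1$ and $d\leq3e+2$. Hence it holds for all but finitely many pairs $(d,e)$ with $e\geq1$.
\end{thm}

The range $d\leq3e+2$ is a short deduction from Theorem \ref{known}. What is new is the range $1\leq e<(d-2)/3$, in which $C$ lies on surfaces of degree less than $d$. We do not prove the whole conjecture: the case $e=0$ and finitely many other pairs remain open, and we do not compute $d_0$.

As in \cite{BLS}, we say that $\mathcal F=\II_C/\II_L^d$ has \emph{natural cohomology} if $h^0(\mathcal F(n))=\max\{\chi\mathcal F(n),0\}$ for all $n$. We obtain the exact range in which this happens.

\begin{corollary}\label{cor}
Let $d\geq\max\{d_0,7\}$, let $e\geq1$, and let $C$ be general.
\begin{enumerate}[(i)]
\item The least degree of a surface containing $C$ is the smaller of $d$ and the least $n\geq0$ with $\binom{n+3}3>d(n+1)+e\binom d2$.
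\item The sheaf $\mathcal F$ has natural cohomology if and only if $3e\geq d-7$.
\end{enumerate}
\end{corollary}

The proof follows the leading terms of polynomials along a generic formal surface through $L$, for a sequence of monomial orders. It borrows several ideas. Differentiating a section with respect to the parameters of a family goes back to Terracini, and we use it as in \cite{EKL}. Moving the boxes of a staircase by specialization is in the spirit of the differential Horace method \cite{AH,Ev,Ro}. Lemma \ref{comparison} is a discrete comparison principle of the kind familiar for Hamilton--Jacobi equations. In Lemma \ref{direct} we isolate one term of a determinant, as is done in \cite{SS} for a different matrix.

\subsection{Content of the paper}
In Section \ref{s2} we parametrize primitive lines and treat the degrees $n\leq3e+1$. In Section \ref{s3} we reduce the other degrees to a problem on a generic power series and prove two basic inequalities. In Section \ref{s4} we estimate the distribution of leading terms, and deduce that it suffices to prove one surjectivity statement, which has room to spare. Section \ref{s5} gives two ways of proving that statement, and Section \ref{s6} completes the proof.

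\section{Primitive multiple lines embedded in $\PP^3$}\label{s2}

From now on $e\geq1$, and $L$ is the line $X=Y=0$ in $\operatorname{Proj}\Bbbk[X,Y,Z,W]$. Projection from the line $Z=W=0$ makes $\coo_C$ an $\coo_L$-algebra, filtered with quotients $\coo_L(je)$ for $0\leq j<d$. The surjection $\II_{L,C}\to\coo_L(e)$ splits, because $\HH^1(\coo_L((j-1)e))=0$ for $j\geq2$. Hence $\coo_C\cong\bigoplus_{j<d}\coo_L(je)t^j$ with $t^d=0$, and $C$ is given by
\begin{equation}\label{param}
X=\sum_{j\geq1}a_jt^j,\qquad Y=\sum_{j\geq1}b_jt^j,\qquad a_j,b_j\in\Bbbk[Z,W]_{je+1},
\end{equation}
with $a_1,b_1$ coprime. Conversely, such data define a primitive $d$-line of type $e$, and ``general'' refers to this parameter space. Truncating \eqref{param} gives the subcurves of $C$, which are general if $C$ is. For $d\leq n+2$ we have
\begin{equation}\label{count}
h^0(\coo_{L_d}(n))-h^0(\coo_C(n))=\sum_{j<d}j(n-e-j)=\binom d2\left(n-e-\frac{2d-1}3\right).
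\end{equation}

\begin{lemma}\label{prop}
Let $C$ be a primitive $(d+1)$-line and $C'$ its subcurve of degree $d$.
\begin{enumerate}[(i)]
\item If $n\geq e$ and $\rho_n$ is surjective for $C'$, then $\rho_{n+1}$ is surjective for $C$.
\item If $\rho_{n+1}$ is injective for $C$, then $\rho_n$ is injective for $C'$.
\item If $d\geq n-e$ and $\rho_n$ is injective for $C'$, then $\rho_n$ is injective for $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The forms $a_1,b_1$ generate $\Bbbk[Z,W]$ in degrees $\geq2e+1$. So the multiples of $X$ and $Y$ map onto the sections divisible by $t$, and the forms in $Z,W$ give the rest.

(ii) This follows from $X\II_{C'}\subset\II_C$.

(iii) A form of degree $n$ vanishing on $C$ lies in $(X,Y)^d$. Its part of degree $d$ in $X,Y$ is divisible by $b_1X-a_1Y$, and so is zero because $n-d<e+1$.
\end{proof}

\begin{prop}\label{low}
For general $C$, the map $\rho_n$ has maximal rank if $n\leq3e+1$ or $d\leq3e+2$.
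\end{prop}

\begin{proof}
If $n\leq e+1$, then $\rho_n$ is injective for every $d$, by (iii) starting from $d=1$. If $n=e+2m-1$ with $1\leq m\leq e+1$, then $\rho_n$ is injective for $d=3m-1$, by the previous case or by Theorem \ref{known}. It is then bijective by \eqref{count}. If $n=e+2m$ with $1\leq m\leq e$, then (i) and (ii) show that $\rho_n$ is surjective for $d=3m$ and injective for $d=3m+1$. Surjectivity passes to smaller $d$, and injectivity passes to larger $d$ by (iii). Finally, for $d\leq3e+2$ the map $\rho_{3e+1}$ is surjective, and by (i) so are all later ones.
\end{proof}

\section{Reduction to a generic power series}\label{s3}

Set
\[
N=\binom{n+3}3,\qquad \chi(d)=d(n+1)+e\binom d2,\qquad M_i=n-i(e+2),\qquad \delta_k=(k+1)e+2.
\]
Let $D=D(n)$ be the largest integer with $\chi(D)\leq N$. If $n\geq3e+1$, then $D\geq n+1$ by \eqref{count}.

We call a pair $(i,j)$ of nonnegative integers a \emph{box} in \emph{row} $i$, and associate to it the monomial $y^it^j$. Let $P(i,j)$ be the space of polynomials in $z$ of degree $\leq M_i+je$, let $p(i,j)$ be its dimension, and put
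\[
T(i,j)=\langle z^{\beta+(e+1)\alpha}:0\leq\alpha\leq j,\ 0\leq\beta\leq M_i-j\rangle,\qquad U_n=\bigoplus_{i,j}T(i,j)\,y^it^j.
\]
Then $T(i,j)=P(i,j)$ if $j=0$ or $M_i-j\geq e$, and $\dim T(i,j)=(j+1)(M_i-j+1)$ if $0\leq M_i-j\leq e$. Also $U_mU_n\subset U_{m+n}$.

Let $\Phi=\sum_{k\geq2}\varphi_kt^k$, where $\varphi_k=\sum_{r=0}^{\delta_k}\varphi_{k,r}z^r$ has indeterminate coefficients, and let $K=\Bbbk(\varphi_{k,r})$. We extend scalars to $K$ and define
\[
\UU_n=\{F(y+\Phi,t,z):F\in U_n\}.
\]
The coefficient of an element of $\UU_n$ in the box $(i,j)$ lies in $P(i,j)$.

Let $[A,c]$ be the set consisting of the first $A$ boxes of row $0$ and the first $c$ boxes of row $1$. Write $\chi(A,c)$ for the sum of the $p(i,j)$ over this set, so that $\chi(d,0)=\chi(d)$. Let $h(A,c)$ be the dimension of the kernel of
\[
\UU_n\longrightarrow\bigoplus_{(i,j)\in[A,c]}P(i,j).
\]
If this map is surjective, we say that $\UU_n$ \emph{fills} $[A,c]$. We call $(n,e)$ \emph{good} if $\UU_n$ fills $[D,0]$ and $h(D+1,0)=0$.

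\begin{prop}\label{model}
We have $\dim\UU_n=N$, and $h^0(\II_C(n))\leq h(d,0)$ for the general primitive $d$-line $C$ of type $e$. In particular, if $(n,e)$ is good, then $\rho_n$ has maximal rank for every $d$.
\end{prop}

\begin{proof}
Put $W=1$, $z=Z$ and $y=Y-z^{e+1}X$, a polynomial of degree $e+2$. Filter the polynomials of degree $\leq n$ by the powers of $y$. We get a basis of elements $y^iG(X,Y,z)$, with $\deg G\leq M_i$, such that the $y^iG(t,z^{e+1}t,z)$ form a basis of $U_n$.

Specialize the $\varphi_{k,r}$ generally in $\Bbbk$, and write $\varphi_k=b_k-z^{e+1}a_k$ with $\deg a_k,\deg b_k\leq ke+1$. On the primitive line
\[
X=t+\varepsilon\sum_{k\geq2}a_kt^k,\qquad Y=z^{e+1}t+\varepsilon\sum_{k\geq2}b_kt^k
\]
we have $y=\varepsilon\Phi$. So $\varepsilon^{-i}y^iG$ restricts to $\Phi^iG(t,z^{e+1}t,z)+O(\varepsilon)$, and the claim follows by semicontinuity.
\end{proof}

For an integer $k\geq1$, the \emph{weight at time $k$} of the box $(i,j)$ is $j+ik$. Order the boxes by weight, and boxes of equal weight by row. The \emph{leading box} of a series is its first box with a nonzero coefficient.

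Let $S_k(i,j)\subset P(i,j)$ be the space of coefficients in $(i,j)$ of those elements of $\UU_n$ that vanish in all earlier boxes. Put
\[
s_k(i,j)=\dim S_k(i,j),\qquad \tau_k(w)=\sum_{j+ik\geq w}s_k(i,j).
\]
Thus $\tau_k(w)$ is the dimension of the space of elements having only terms of weight $\geq w$ at time $k$. Since $\Phi$ has order $2$, we have $S_1=T$. The leading box of a series, for any order, is one of its terms, so
\begin{equation}\label{time}
\tau_{k'}(w)\leq\sum_{j+ik'\geq w}s_k(i,j)\qquad\text{for all }k,k'\geq1.
\end{equation}

\begin{lemma}\label{diff}
If $i\geq1$, $s_k(i,j)\neq0$ and $2\leq l\leq k$, then $s_k(i-1,j+l)\geq s_k(i,j)+\delta_l$.
\end{lemma}

\begin{proof}
By the chain rule, $\UU_n$ is stable under the operator $z^rt^l\,\partial/\partial y-\partial/\partial\varphi_{l,r}$ for $0\leq r\leq\delta_l$. Apply it to an element with leading term $fy^it^j$. The box $(i-1,j+l)$ precedes $(i,j)$, so the result has leading term $iz^rfy^{i-1}t^{j+l}$. Hence $S_k(i-1,j+l)$ contains $z^rS_k(i,j)$ for all $0\leq r\leq\delta_l$.
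\end{proof}

We call $(A,c)$ \emph{terminal} for $d$ if $|A-2c|\leq1$ and $A\leq d\leq A+c$.

\begin{lemma}\label{rec}
For $d\geq4$ there is a terminal pair $(A,c)$ with $h(d,0)\leq h(A,c)-(d-A)\delta_{d-c}$.
\end{lemma}

\begin{proof}
Let $A\geq2c+2$ and $k=A-1-c\geq2$. We claim that
\begin{equation}\label{step}
h(A,c)\leq\max\{h(A,c+1),\ h(A-1,c+1)-\delta_k\}.
\end{equation}
Let $V\subset U_n$ be the kernel corresponding to $[A-1,c]$. Since $k>c$, the space $V$ does not depend on $\varphi_k$. On $V$, the coefficient in the box $(1,c)$ is a linear map $\pi$, and the coefficient in $(0,A-1)$ is $\psi+\varphi_k\pi$, where $\pi$ and $\psi$ do not depend on $\varphi_k$.

Specialize $\varphi_k$ to $\varepsilon^{-1}\varphi$, where $\varphi$ has $\delta_k$ general roots in $\Bbbk$, and let $\varepsilon\to0$. General points impose independent conditions on the linear system $\psi(\ker\pi)$. Therefore
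\[
\operatorname{rank}(\psi+\varphi_k\pi)\geq\dim\big(\varphi\,\pi(V)+\psi(\ker\pi)\big)\geq\dim\pi(V)+\min\{\dim\psi(\ker\pi),\delta_k\}.
\]
This is \eqref{step}.

Put $g(A,c)=h(A,c)-(d-A)\delta_{d-c}$. For $A\leq d$, inequality \eqref{step} gives
\[
g(A,c)\leq\max\{g(A,c+1),g(A-1,c+1)\}.
\]
Start from $(d,0)$ and apply this as long as $A\geq2c+2$. Along the way $A+c\geq d\geq4$, which ensures $k\geq2$, and we end at a terminal pair.
\end{proof}

Let $r(A,c)=N-h(A,c)$ be the rank. Since $p(0,d-j)-p(1,c-j)=\delta_{d-c}$ for $1\leq j\leq d-A$, the bound of Lemma \ref{rec} can be rewritten, for $n\geq e+2$, as
\begin{equation}\label{defect}
h(A,c)-(d-A)\delta_{d-c}=N-\chi(d)+\big(\chi(A,c)-r(A,c)\big)-\sum_{j<A+c-d}p(1,j).
\end{equation}
In particular, it is at most $N-\chi(d)$ when $\UU_n$ fills $[A,c]$.

\section{The distribution of the leading terms}\label{s4}

In this section $(n,e)$ runs through a sequence with $n\to\infty$, $n\geq3e+1$ and $n/e\to\nu\in[3,\infty]$, and $d$ is $D$ or $D+1$. Then
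\[
d>n,\qquad d\sim\sqrt{n^3/(3e)},\qquad n=o(de),\qquad N\sim d^2e/2.
\]
If $\nu=\infty$, then $n=o(d)$. Otherwise $d/e\to\lambda:=\sqrt{\nu^3/3}$. We write $x_+=\max\{x,0\}$ and
\[
Q_\theta(s)=\frac12\sum_{i\geq0}(s-i\theta)_+^2.
\]

\begin{lemma}\label{rows}
If $k\leq d$ and $s_k(i,j)\neq0$, then $i=O((d/k)^{2/3})$ and $j+ik\leq n+O(d^{2/3}k^{1/3})$.
\end{lemma}

\begin{proof}
We always have $i\leq n/e=O(d^{2/3})$, which settles the first bound for $k\leq3$. For $k\geq4$, Lemma \ref{diff} gives $s_k(i-m,j+l)>le$ whenever $1\leq m\leq i$ and $mk/2\leq l\leq mk$. Summing, $N\geq i^3k^2e/12$.

At time $1$ all weights are at most $n$. By \eqref{time}, the largest weight grows from time $k$ to time $k+1$ by at most the largest row index. This gives the second bound.
\end{proof}

\begin{lemma}\label{comparison}
Let $\mathcal A\subset\mathbb R^2$ be compact, and put
\[
B(\theta,\omega)=\max_{(a,\gamma)\in\mathcal A}\big(\gamma-Q_\theta(\omega-a)\big)_+.
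\]
Suppose $k_0/d\to\theta_0>0$. If
\[
\tau_k(w)\leq\big(B(k/d,w/d)+o(1)\big)d^2e
\]
holds for $k=k_0$, uniformly in $w\geq0$, then it holds uniformly for $k_0\leq k\leq d$ and $w\geq0$.
\end{lemma}

\begin{proof}
By Lemma \ref{rows}, only rows $i\leq R$, for a constant $R$, and weights $O(d)$ occur. Fix a small $\xi>0$ and put
\[
b_k(w)=d^2e\Big(B(k/d,w/d)+\xi+C_1\xi\,\frac{k-k_0}d\Big),\qquad u_k=\tau_k-b_k,\qquad E_k=\sum_{w\geq0}u_k(w)_+^2,
\]
where $C_1$ will depend only on $R$. For large $n$ we have $E_{k_0}=0$. We also have $u_k(0)<0$ for all $k\geq k_0$, because $\tau_k(0)=N$ and $B$ is nondecreasing in $\theta$. We will show that
\begin{equation}\label{energy}
E_{k+1}\leq\Big(1+\frac1{\xi d}\Big)E_k+O(d^3e^2).
\end{equation}
This gives $E_k=O(d^4e^2)$. As $u_k(w+1)-u_k(w)=O(de)$, it follows that $u_k\leq O(d^{5/3}e)$. Letting $\xi\to0$ then proves the lemma.

Fix $k$. Write $u=u_k$, $s_i(w)=s_k(i,w-ik)$ and $\Delta(w)=b_{k+1}(w)-b_k(w)$. The last two quantities are $O(de)$. Define
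\[
q(w)=\max\Big(\{0\}\cup\Big\{i-\frac{w'-w}{\xi d}:\ w'\geq w,\ s_i(w')\neq0\Big\}\Big).
\]
Then $0\leq q\leq R$ and $q(w+1)\leq q(w)+1/(\xi d)$.

Let $m$ be $\lfloor q(w)\rfloor$ or $\lceil q(w)\rceil$. Then $s_i(w)=0$ for $i>m$, and we claim that
\[
s_{i-1}(w)\geq s_i(w)+(k-R\xi d)e\qquad(1\leq i\leq m).
\]
If $s_i(w)\neq0$, this is Lemma \ref{diff} with $l=k$. Otherwise, the definition of $q$ and Lemma \ref{diff} give $s_i(w')\neq0$ for some $w'$ with $w\leq w'\leq w+R\xi d$, and we apply Lemma \ref{diff} with $l=k-(w'-w)$.

Put $g_m=\sum_{i=0}^mi(i-m/2)$. A nonincreasing sequence $x_0,\dots,x_m$ satisfies $\sum(i-m/2)x_i\leq0$. Taking $x_i=s_i(w)+i(k-R\xi d)e$, we get
\begin{equation}\label{upper}
\sum_i i\,s_i(w)\leq\frac m2\big(\tau_k(w)-\tau_k(w+1)\big)-ke\,g_m+R\xi de\,g_m.
\end{equation}
Similarly, $(s-i\theta)_++i\theta$ is nondecreasing in $i$, so $\sum_{i\geq0}(i-m/2)(s-i\theta)_+\geq-\theta g_m$. This says that each function $f=\gamma-Q_\theta(\omega-a)$ satisfies
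\[
\partial_\theta f\geq-\frac m2\,\partial_\omega f-\theta g_m,
\]
and so does $f=0$. All these functions have uniformly Lipschitz derivatives in the range considered. Using one that attains the maximum defining $B$ at $(k/d,w/d)$, we get
\begin{equation}\label{lower}
\Delta(w)\geq\frac m2\big(b_k(w)-b_k(w+1)\big)-ke\,g_m+C_1\xi de-O(e).
\end{equation}
Take $C_1>Rg_R$. Subtract \eqref{lower} from \eqref{upper}, and take a convex combination over the two values of $m$. The result is
\begin{equation}\label{transport}
\sum_ii\,s_i(w)-\Delta(w)\leq\frac{q(w)}2\big(u(w)-u(w+1)\big).
\end{equation}

By \eqref{time}, $u_{k+1}(w)\leq u(w)+\sum_i\sum_{l=1}^is_i(w-l)-\Delta(w)$. Take positive parts, square, and sum over the $O(d)$ relevant values of $w$. Replacing $u(w)_+s_i(w-l)$ by $u(w)_+s_i(w)$ changes the sum by $O(d^3e^2)$. Hence, by \eqref{transport},
\begin{align*}
E_{k+1}&\leq E_k+\sum_wq(w)\,u(w)_+\big(u(w)-u(w+1)\big)+O(d^3e^2)\\
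&\leq E_k+\frac12\sum_wq(w)\big(u(w)_+^2-u(w+1)_+^2\big)+O(d^3e^2).
\end{align*}
Summation by parts, with $u(0)<0$ and $q(w+1)-q(w)\leq1/(\xi d)$, gives \eqref{energy}.
\end{proof}

When $\nu$ is finite, we start at the time $k_0=e+2$. At that time the box $(i,j)$ has weight $n-(M_i-j)$. So \eqref{time} with $k=1$ gives $\tau_{k_0}(w)\leq(\tau^0(w/e)+o(1))e^3$, where
\[
\tau^0(\omega)=\int_\omega^\infty\min\{1,(\nu-x)_+\}\,Q_1'(x)\,dx,\qquad \tau^0(0)=\lambda^2/2.
\]
For $x\geq0$ put
\[
\beta(x)=\max_{s\geq0}\big(\tfrac12(x+s)^2-Q_1(s)\big).
\]
For $x>0$ the maximum is attained only at the point $s(x)>1$ with $Q_1'(s(x)-1)=x$. Hence $\beta'(x)=x+s(x)$ is positive and concave. For $x\leq1$ we have $s(x)=1+x$ and $\beta(x)=x+x^2$.

\begin{lemma}\label{initial}
For $0\leq\omega<\lambda$ we have $\tau^0(\omega)\leq\beta(\lambda-\omega)$, with equality only if $s(\lambda-\omega)=\omega$.
\end{lemma}

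\begin{proof}
If $\omega\leq\nu-1$, then $\tau^0(\omega)=\lambda^2/2-Q_1(\omega)$. This is the value at $s=\omega$ of the function whose maximum is $\beta(\lambda-\omega)$. If $\omega\geq\nu$, then $\tau^0(\omega)=0$.

It remains to treat $\omega=\nu-v$ with $0<v<1$. Put $\zeta=\lambda-\nu$ and regard
\[
f(\nu)=\beta(\zeta+v)-\int_0^vx\,Q_1'(\nu-x)\,dx
\]
as a function of $\nu\geq3$. We have $f(3)=v+v^2-(3v^2-v^3)=v(1-v)^2>0$, so it suffices to show that $f$ is nondecreasing.

The derivative of the integral with respect to $\nu$ is
\[
\int_0^vx\lceil\nu-x\rceil\,dx=\tfrac12\lfloor\nu\rfloor v^2+\tfrac12\min\{v,\nu-\lfloor\nu\rfloor\}^2\leq v\nu/2.
\]
By concavity, $\beta'(\zeta+v)\geq v\beta'(\zeta+1)\geq v(\zeta+3)$. Finally, with $\mu=\sqrt{\nu/3}\geq1$,
\[
(\zeta+3)\frac{d\zeta}{d\nu}=\frac32(\mu^3-\mu^2+1)(3\mu-2)\geq\frac32\mu^2=\frac\nu2.\qedhere
\]
\end{proof}

If $\nu=\infty$, we put $k_0=\lfloor\theta_0d\rfloor$, where $0<\theta_0\leq1/3$ is so small that all weights at time $k_0$ are at most $d/2$. This is possible by Lemma \ref{rows}. If $\nu$ is finite, we put $\theta_0=\lim k_0/d=1/\lambda\leq1/3$.

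\begin{prop}\label{estimates}
Write $\theta=k/d$.
\begin{enumerate}[(i)]
\item If $\nu=\infty$, then $\tau_k(w)\leq\big((\frac12-Q_\theta(w/d))_++o(1)\big)d^2e$, uniformly for $\theta$ in compact subsets of $(0,1]$.
\item For each compact $I\subset(\frac13,\frac12)$ there is $\varepsilon>0$ such that, for large $n$ and $\theta\in I$,
\[
\tau_k(2k)\leq\big((1-\theta)(1-2\theta)-\varepsilon\big)d^2e.
\]
\item If $\xi>0$ is small enough and $n$ is large, then $s_k(i,j)=0$ whenever $k_0\leq k\leq d/2$, $i\geq1$ and $j+ik\geq(1-\xi/2)d$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Given $\varepsilon>0$, at the time $\lfloor\theta'd\rfloor$ all weights are at most $\varepsilon d$ if $\theta'$ is small. Apply Lemma \ref{comparison} from that time on, with $\mathcal A=\{(\varepsilon,\frac12)\}$, and let $\varepsilon\to0$.

(ii) If $\nu=\infty$, this follows from (i), because
\[
(1-\theta)(1-2\theta)-\big(\tfrac12-Q_\theta(2\theta)\big)=\tfrac12(1-3\theta)^2.
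\]
Let $\nu$ be finite. Measure weights in units of $d$ and dimensions in units of $d^2e$, and keep the name $\tau^0$ for the rescaled function. Lemma \ref{initial} gives continuous functions $a$ and $\Gamma\geq0$ on $[0,1]$ such that
\[
\tau^0(\omega)=\gamma(\omega)-Q_{\theta_0}(\omega-a(\omega)),\qquad\text{where }\gamma=\tfrac12(1-a)^2-\Gamma.
\]
Here $a(\omega)=\omega-s(\lambda(1-\omega))/\lambda\leq1-\theta_0$. The function $\Gamma$ vanishes only where $a=0$ and at $\omega=1$, where $a=1-\theta_0\geq2/3$.

Since $\tau^0(\omega)=0$ for $\omega\geq1$, Lemma \ref{comparison} applies to the set of all pairs $(a(\omega),\gamma(\omega))$. For $\theta\in(\frac13,\frac12)$ and $a\leq1$, the function $\frac12(1-a)^2-Q_\theta(2\theta-a)$ has maximum $(1-\theta)(1-2\theta)$, attained only at $a=3\theta-1$. This value of $a$ lies in $(0,\frac12)$, where $\Gamma>0$. So $B(\theta,2\theta)<(1-\theta)(1-2\theta)$, and (ii) follows by compactness.

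(iii) We first show that there is a constant $C_2$ such that, for all small $\xi$,
\begin{equation}\label{tail}
\tau_k((1-\xi)d)\leq(2C_2\xi^2+o(1))\,d^2e\qquad(k_0\leq k\leq d/2).
\end{equation}
If $\nu=\infty$, this follows from (i), since $Q_\theta(0.95)>\frac12$ for $\theta\leq\frac12$.

Let $\nu$ be finite. Choose $C_2$ with $\tau^0(\omega)\leq C_2(1-\omega)^2$ on $[0,1]$, and put $\omega_1=1-\theta_0/(2C_2+1)$. Let $\mathcal A$ consist of the pairs $(a(\omega),\gamma(\omega))$ with $0\leq\omega\leq\omega_1$, together with
\[
\big(1-\xi-\theta_0,\ \tfrac12\theta_0^2+2C_2\xi^2\big)\qquad\text{and}\qquad(1,\ 2C_2\xi^2).
\]
At $\theta=\theta_0$ and $\omega=1-\xi-x\in[\omega_1,1-\xi]$, the first new pair gives
\[
2C_2\xi^2+\theta_0x-x^2/2\geq C_2(\xi+x)^2\geq\tau^0(\omega).
\]
The second new pair dominates $\tau^0$ on $[1-\xi,1]$. So Lemma \ref{comparison} applies.

At the point $(\theta,1-\xi)$, with $\theta\geq\theta_0$, both new pairs give $2C_2\xi^2$. At $(\theta,1)$, with $\theta\leq\frac12$, each of the other pairs gives at most $-\Gamma-\frac12(1-a-\theta)_+^2<0$. By compactness, those pairs still give negative values at $(\theta,1-\xi)$ when $\xi$ is small. This proves \eqref{tail}.

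Now suppose $s_k(i,j)\neq0$, with $i\geq1$ and $w=j+ik\geq(1-\xi/2)d$. By Lemma \ref{diff} we may assume $i=1$. The same lemma gives $s_k(0,w-l)>(k-l)e$ for $0\leq l\leq\xi d/2$. Hence
\[
\tau_k((1-\xi)d)\geq\tfrac12\xi\big(\theta_0-\xi/2-o(1)\big)d^2e,
\]
which contradicts \eqref{tail} for small $\xi$.
\end{proof}

\begin{prop}\label{criterion}
There is an absolute constant $n_1$ with the following property. Suppose $n\geq\max\{n_1,3e+1\}$, and put $c_0=\lceil0.34\,D\rceil$. If $\UU_n$ fills $[2c_0,c_0]$, then $(n,e)$ is good.
\end{prop}

\begin{proof}
Otherwise there is a sequence of counterexamples as above, with $d\in\{D,D+1\}$ and $h(d,0)>(N-\chi(d))_+$. Let $(A,c)$ be given by Lemma \ref{rec}. By \eqref{defect} we have $c\geq c_0$, and it suffices to prove that
\begin{equation}\label{goal}
h(A,c)\leq(d-A)\delta_{d-c}.
\end{equation}
Put $k=c-1\leq d/2$ and $\theta=k/d$. The set $[A,c]$ contains $[2k,k]$, which is the set of boxes of weight $<2k$ at time $k$. Fix a small $\xi$ as in Proposition \ref{estimates}(iii).

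If $A\leq(1-\xi/4)d$, then $\theta$ stays in a compact subset of $(\frac13,\frac12)$. We have $h(A,c)\leq\tau_k(2k)$, and the right side of \eqref{goal} is $((1-\theta)(1-2\theta)+o(1))d^2e$. So Proposition \ref{estimates}(ii) gives \eqref{goal}.

Suppose $A>(1-\xi/4)d$. The leading box at time $k$ of an element vanishing on $[A,c]$ has weight at least $2k\geq A-3$. By Proposition \ref{estimates}(iii) it lies in row $0$, so its weight is at least $A$. Using the same proposition and \eqref{time} at each earlier time, we get
\[
h(A,c)\leq\tau_k(A)\leq\tau_{k-1}(A)\leq\dots\leq\tau_{k_0}(A).
\]
If $\nu>3$ and $\xi$ is small, then $\tau_{k_0}(A)=0$. If $\nu=3$, then $U_n$ has at most four rows, and $n+1\leq d\sim3e$. So \eqref{time} gives
\[
\tau_{k_0}(A)\leq4(n+1)(n+1-A)_+^2\leq\xi d^2(d-A).
\]
Since $\delta_{d-c}\geq de/2\sim d^2/6$, inequality \eqref{goal} holds when $\xi<1/7$.
\end{proof}

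\section{Filling the first two rows}\label{s5}

\begin{lemma}\label{direct}
If $e$ is larger than an absolute constant and $3e+1\leq n\leq6e+2$, then $\UU_n$ fills $[2c_0,c_0]$.
\end{lemma}

\begin{proof}
Write $c=c_0$. For large $e$ we have $5c<e(n/e)^{3/2}$. On the interval $[3,6]$ we have $x^{3/2}<3x-3\leq6x-12$ and $2x^{3/2}<5x$. Hence
\begin{equation}\label{margins}
2c<n,\qquad 5c<3n-3e,\qquad 5c<6n-12e,
\end{equation}
each with a margin proportional to $e$. Let $\ell_0=2c$ and $\ell_1=c$ be the lengths of the two rows, so that $\ell_i\leq M_i$.

Take a box $(i,j)\in[2c,c]$ and put $m=j-M_i+e\leq e$. If $m\leq0$, then $T(i,j)=P(i,j)$. Otherwise the monomials of $P(i,j)$ \emph{missing} from $T(i,j)$ are
\[
z^{\beta+(e+1)\alpha},\qquad e-m<\beta\leq e,\quad 0\leq\alpha<j.
\]
Put $j'=M_{i+1}-2m+2$, so that $j-j'=3m$. By \eqref{margins}, $j'-1\geq\ell_i/2$. In particular, the boxes $(i+1,j')$ and $(i+1,j'-1)$ lie outside $[2c,c]$.

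The space $T(i+1,j')$ contains $z^{\beta+(e+1)\alpha}$ for $\beta<m$ and $\alpha\leq j'$. Multiplication by $z^{e+1-m}$, which is a monomial of $\varphi_{3m}$, sends these to the missing monomials with $\alpha\leq j'$.

The spaces $T$ are stable under reversing the order of the monomials of $P$. This reversal replaces $\alpha$ by $j-1-\alpha$ in a missing monomial. So a single monomial of $\varphi_{3m+1}$ sends certain monomials of $T(i+1,j'-1)$ to the missing monomials with $\alpha\geq j-j'$. As $j\leq2j'$, every missing monomial is reached. Choose one such source for each of them.

Fix $i$. Consider the square matrix of multiplication by $\Phi$, from the chosen sources in row $i+1$ to the missing monomials in row $i$. Specialize each $\varphi_k$ to a variable $x_k$ times the monomial selected above, or to zero if none was selected.

The largest variable $x_k$ occurs only in the block joining the lowest source box to the highest target box. There it matches each chosen source of that box with its target. So the coefficient of its highest power in the determinant is, up to sign, the determinant obtained by deleting these sources and targets. By induction the determinant is nonzero.

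Now $(y+\Phi)^{i+1}$ has coefficient $(i+1)\Phi$ in row $i$. Thus the monomials of $U_n$ in the boxes $(1,j)$, $j<c$, together with the sources in row $2$, map onto row $1$ of $[2c,c]$. The monomials of $U_n$ in row $0$ and the sources in row $1$ have no component there, and they map onto row $0$ of $[2c,c]$.
\end{proof}

\begin{lemma}\label{product}
If $m\geq e+2$ and $\UU_m$ fills $[x,0]$, then $\UU_n$ fills $[2x,x]$ for every $n\geq2m+1$.
\end{lemma}

\begin{proof}
We use the order at time $x$, for which $[2x,x]$ is the set of boxes of weight $<2x$. Call a box \emph{complete} if $S_x(i,j)=P(i,j)$. We must show that all boxes of $[2x,x]$ are complete for $\UU_n$.

For $\UU_m$, the boxes $(0,j)$ with $j<x$ are complete. The subspace $t\,\UU_m+tz^{e+1}\UU_m$ of $\UU_{m+1}$ consists of multiples of $t$, and it maps onto the boxes $(0,1),\dots,(0,x)$. So the boxes $(0,j)$ with $j\leq x$ are complete for $\UU_{m+1}$.

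For $f\in P(1,0)$, we can subtract from $f\cdot(y+\Phi)\in\UU_{m+1}$ an element of this subspace, so as to kill its terms in the boxes $(0,j)$ with $j\leq x$. The leading term is then $fy$. So $(1,0)$ is also complete for $\UU_{m+1}$.

Leading terms multiply, and $\UU_n$ contains the products of $\UU_m\UU_{m+1}$ with the polynomials in $z$ of degree $\leq n-2m-1$. The lemma follows.
\end{proof}

\section{Proof of the main theorem}\label{s6}

\begin{prop}\label{finite}
All but finitely many pairs $(n,e)$ with $e\geq1$ and $n\geq3e+1$ are good.
\end{prop}

\begin{proof}
Put $m=\lfloor(n-1)/2\rfloor$. As $n\to\infty$ with $m\geq3e+1$, the ratio $D(m)/D(n)$ tends to $2^{-3/2}>0.353$, uniformly in $e$.

Suppose first that $e$ is larger than an absolute constant. Then every $n\geq3e+1$ is good, by induction on $n$. For $n\leq6e+2$, use Lemma \ref{direct} and Proposition \ref{criterion}. For $n\geq6e+3$, the space $\UU_m$ fills $[D(m),0]$ and $D(m)\geq c_0$, so Lemma \ref{product} and Proposition \ref{criterion} apply.

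It remains to fix $e$ and let $n\to\infty$. Let $\sigma(n)$ be the largest $d$ such that $\UU_n$ fills $[d,0]$. Then $\sigma(n)>n-e$. Put $x=\sigma(m)$, so that $\UU_n$ fills $[2x,x]$ by Lemma \ref{product}.

To prove that $\sigma(n)\geq d$, it suffices by Lemma \ref{rec} to show that \eqref{defect} is at most $N-\chi(d)$ for all terminal pairs. This is automatic for $c<x$, so we may assume $c\geq x$.

First take $d=\lfloor2.2x\rfloor$. The set $[A,c]$ contains $[2x-1,x]$, so for large $n$
\[
h(A,c)\leq N-\chi(2x-1,x)\leq N-\chi(d).
\]
Hence $\sigma(n)\geq2.2\,\sigma(m)-1$, and therefore $\sigma(n)/n\to\infty$.

Next take $d=\lfloor\min\{2.9x,\ 0.99D(n)\}\rfloor$, so that $n=o(d)$. Let $n'\leq n$ be the least integer with $0.99D(n')\geq d$, and put $D'=D(n')\sim d/0.99$. We have $\UU_{n'}\subset\UU_n$. Proposition \ref{estimates}(i), applied to $n'$ at time $c-1$, gives
\[
r(A,c)\geq\tfrac e2\min\{D'^2,5c^2\}-o(d^2).
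\]
Moreover $\chi(A,c)=\frac52ec^2+o(d^2)$ and $c\leq D'/2$. Since $(3c-D')^2-(5c^2-D'^2)=2(D'-c)(D'-2c)$, we obtain
\[
\chi(A,c)-r(A,c)\leq\tfrac e2(3c-D')_+^2+o(d^2).
\]
On the other hand,
\[
\sum_{j<A+c-d}p(1,j)\geq\tfrac e2(3c-d)^2-o(d^2),\qquad 3c-d\geq(3c-D')_++d/100.
\]
The second inequality holds because $c\geq d/2.9$ and $D'\geq d/0.99$. So \eqref{defect} is at most $N-\chi(d)$ for large $n$, and $\sigma(n)\geq d$.

As $2.9>1.02\cdot2^{3/2}$, we have shown that for large $n$
\[
\frac{\sigma(n)}{D(n)}\geq\min\Big\{1.02\,\frac{\sigma(m)}{D(m)},\ 0.98\Big\}.
\]
Iterating, $\sigma(n)\geq0.98D(n)$ for all large $n$. Then $x\geq0.98D(m)\geq c_0$, and Proposition \ref{criterion} shows that $(n,e)$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{low} covers $n\leq3e+1$ and $d\leq3e+2$, and Proposition \ref{model} covers the good pairs. Choose $n_2$ larger than every $n$ occurring in the finitely many exceptions to Proposition \ref{finite}. Choose $d_0$ larger than $D(n_2)$ for each of the types $e$ occurring in them.

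If $(n,e)$ is an exception, then $(n_2,e)$ is good. So for $d\geq d_0$ the general $C$ lies on no surface of degree $n_2$, and $\rho_n$ is injective. Finally, by Lemma \ref{prop}(i), only finitely many $n$ impose a condition on $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) holds because $h^0(\II_L^d(n))\neq0$ exactly when $n\geq d$.

For (ii), note that $h^1(\coo_{L_d}(n))$ vanishes for $n\geq d-2$ and is positive for $n=d-3$. By Theorem \ref{main}, $\mathcal F$ therefore has natural cohomology if and only if $\rho_{d-3}$ is injective. This means $\binom d3\leq d(d-2)+e\binom d2$, that is, $3e\geq d-8+6/(d-1)$. For $d\geq7$ this is equivalent to $3e\geq d-7$.
\end{proof}

\end{document}
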